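\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Moral Consumers and the Pigovian Tax:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fosgerau and Weibull show that the Pigovian tax is the unique optimal tax for informed, tax-aware Kantian consumers when valuations are exponential and degrees of morality are bounded by a number below $2\sqrt2-2$. We give a short elementary proof. Their theorem says that the reciprocal of demand lies above its tangent at the Pigovian tax, and one use of the inequality $4ab\le(a+b)^2$ shows that this reciprocal is strictly convex. The proof needs only that consumers' degrees of selfishness, one minus their degrees of morality, differ by a factor less than $3+2\sqrt2$. This is a weaker hypothesis, and the factor is the best possible.
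\end{abstract}

\noindent\textbf{Keywords}: morality, Pigovian taxation, convexity, Kantorovich inequality.

\noindent\textbf{JEL codes}: H21, H23, D62

\section{Introduction}

A tax equal to the environmental cost of a purchase leads selfish consumers to buy efficiently \citep{pigou}. \citet{fw} ask whether this prescription survives when consumers have the partly Kantian \emph{homo moralis} preferences of \citet{aw}. If consumers know that the revenue is handed back to them, the Pigovian tax still makes their purchases efficient. But a planner who counts moral utility may prefer another tax when some consumers are more moral than others.

The main theorem of \citet{fw}, their Theorem~2, rules this out under three conditions: consumers know the environmental cost, valuations are exponential, and degrees of morality are bounded by a number below $2\sqrt2-2$. Their proof, to our knowledge the only one so far, determines the sign of the derivative of welfare. It uses an auxiliary function whose monotonicity comes from a lemma on the cumulant generating function of morality. That lemma rests on a change of measure, the Bhatia--Davis variance bound and a discriminant calculation. Taxes at which welfare is not positive are treated separately.

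We instead compare welfare levels. As Fosgerau and Weibull observe, welfare is demand multiplied by an affine function of the tax. The key to our proof is that this affine function is, up to a constant factor, the \emph{tangent to the reciprocal of demand} at the Pigovian tax. The theorem therefore holds as soon as the reciprocal of demand is strictly convex, and this takes two lines to check. The argument treats all admissible taxes at once and needs none of the devices just listed.

It also explains the constant. What matters is the ratio between the largest and the smallest value of $1-\kappa$, where $\kappa$ is the degree of morality. The Pigovian tax is the unique optimum as long as this ratio does not exceed $3+2\sqrt2$. At any larger ratio it can be a local minimum of welfare.

Section~\ref{sec:model} sets out the model and Section~\ref{sec:tax} states the main result. Section~\ref{sec:ext}, on which the main result does not depend, obtains the two other theorems of \citet{fw} by similar direct comparisons. Earlier work is discussed in Section~\ref{sec:lit}, and Section~\ref{sec:end} closes the paper. All proofs are given in full in the Appendix.

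\section{Model}\label{sec:model}

We use the large-population model of \citet{fw}, with consumers who are aware of the tax-transfer system ($\alpha=1$ in their notation).

\subsection{Consumers and goods}

A consumer may buy one unit of a good. Her valuation $V$ has a finite mean and a distribution $F$ with a continuous, positive density $f$ on $\mathbb R_+$. The unit has environmental cost $Z\ge0$, about which she receives a signal $S$, and the pair $(Z,S)$ takes finitely many values. Information is \emph{perfect} if $S=Z$. Her degree of morality is $\kappa\in[0,1]$, with population mean $\bar\kappa$. The variables $V$, $(Z,S)$ and $\kappa$ are independent.

A tax schedule $\tau$ is a real function on the support of $(Z,S)$, and hence a function of $Z$ under perfect information. The consumer price is $P=\omega(Z)+\tau$, where $\omega(Z)>0$ is the production cost. Write
\[
C=\omega(Z)+Z \qquad\text{and}\qquad D=\tau-Z
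\]
for the social cost of the unit and the excess tax on it, so that $P=C+D$. The \emph{Pigovian tax} $\tau^*$ is the schedule with $D=0$.

\subsection{Moral utility and optimal strategies}

Tax revenue and environmental costs are both shared equally. Each individual thus receives the net amount $\Delta=\E[Db]$, where $b\in\{0,1\}$ is the purchase of a randomly drawn consumer. A consumer of morality $\kappa$ assesses a buying strategy $x=x(V,P,S)\in\{0,1\}$ by imagining that a share $\kappa$ of the population adopts it. Her utility is
\begin{equation}\label{eq:U}
\E[(V-P)x]+\kappa\,\E[Dx]+(1-\kappa)\Delta .
\end{equation}
She draws no inference about $Z$ from the price, so when choosing $x$ she replaces $D$ by $\hat D=\E[D\mid S]$. As she cannot affect $\Delta$, she buys exactly when $V$ exceeds
\begin{equation}\label{eq:A}
A=C+D-\kappa\hat D .
\end{equation}
Ties have probability zero.

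\section{Optimal taxation}\label{sec:tax}

Welfare is the population average of \eqref{eq:U} at realized outcomes. The last term in \eqref{eq:U} averages to $(1-\bar\kappa)\E[Db]$, with $b=\one\{V>A\}$. Substituting $P=C+D$ gives
\begin{equation}\label{eq:W}
W(\tau)=\E\left[\int_A^\infty\bigl(v-C+(\kappa-\bar\kappa)D\bigr)f(v)\,dv\right],
\end{equation}
which is the welfare function in Section~3.1 of \citet{fw}.

\subsection{Optimality of the Pigovian tax}

\begin{theorem}\label{thm:main}
Let information be perfect, and let $F(v)=1-e^{-v/\mu}$ with $\mu>0$. Let $\kappa$ take its values in an interval $[\kappa_{\min},\kappa_{\max}]\subset[0,1)$ such that
\begin{equation}\label{eq:ratio}
r:=\frac{1-\kappa_{\min}}{1-\kappa_{\max}}<3+2\sqrt2 .
\end{equation}
Then $W(\tau)<W(\tau^*)$ for every schedule $\tau\ne\tau^*$ with nonnegative consumer prices.
\end{theorem}

For $\kappa_{\min}=0$, condition \eqref{eq:ratio} reads $1-\kappa_{\max}>3-2\sqrt2$, that is, $\kappa_{\max}<2\sqrt2-2$. This case is exactly Theorem~2 of \citet{fw}.

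To see why the theorem holds, fix the environmental cost and let $N(\theta)$ be demand at the excess tax $D=\mu\theta$, relative to demand at the Pigovian tax. Welfare, relative to its Pigovian level, turns out to be
\[
\frac{1+(1-\bar\kappa)\theta}{1/N(\theta)} .
\]
The numerator is the tangent to the denominator at $\theta=0$, and \eqref{eq:ratio} makes the denominator strictly convex. The fraction is therefore below one unless $\theta=0$.

\subsection{The bound on morality}

Condition \eqref{eq:ratio} limits how much consumers differ, but it allows them all to be very moral. It holds for any common degree of morality below one, and for any distribution on $[0.5,\,0.9]$. The constant cannot be raised.

\begin{proposition}\label{prop:sharp}
Keep the assumptions of Theorem~\ref{thm:main} other than \eqref{eq:ratio}. If $r=3+2\sqrt2$, its conclusion still holds. If $r>3+2\sqrt2$, there is a distribution of morality on $\{\kappa_{\min},\kappa_{\max}\}$ for which $\tau^*$ is a strict local minimum of $W$.
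\end{proposition}

\section{Extensions}\label{sec:ext}

Comparing levels also shortens the proofs of the two remaining theorems of \citet{fw}. In this section, valuations and signals are as general as in Section~\ref{sec:model}.

\subsection{The first-order condition}

A small excess tax changes the decisions of few consumers, and each changed decision has little effect on welfare. This yields their Theorem~1, without deriving the first-order condition at other schedules.

\begin{proposition}\label{prop:foc}
For any distribution of morality, $W$ is differentiable at $\tau^*$, and its gradient there is zero.
\end{proposition}

\subsection{A quota system}

Replace the tax by a cap $q>0$ on emissions per capita. An allowance price $g\ge0$ acts as the tax $gZ$. Let $x^*$ be the strategy of buying whenever the valuation exceeds the price. If everybody uses it, emissions are
\[
Q(g)=\E\bigl[Z\,\one\{V>\omega(Z)+gZ\}\bigr].
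\]
A consumer who understands the system lets the allowance price adjust in her thought experiment. Suppose that the others use $x^*$ and that she contemplates $x$. With $Y=x(V,\omega(Z)+gZ,S)$, hypothetical emissions and her utility are
\[
e=\kappa\,\E[ZY]+(1-\kappa)Q(g),\qquad
U=\E[(V-\omega(Z)-gZ)Y]+(g-1)e .
\]
Here $g$ is any market-clearing price, meaning that $e\le q$, with equality if $g>0$. The next result combines their Theorem~3 with their Proposition~8, on which it rests.

\begin{proposition}\label{prop:quota}
Let all degrees of morality be below one, and let $0<q\le Q(1)$. Then $x^*$ is almost surely the unique best response to itself, and the allowance price in this equilibrium is the unique $\gamma\ge1$ with $Q(\gamma)=q$. Among these caps, welfare is uniquely maximized at $q=Q(1)$, which gives $\gamma=1$ and the Pigovian allocation.
\end{proposition}

\section{Related literature}\label{sec:lit}

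The closest work is \citet{fw}. The model, the case $\kappa_{\min}=0$ of Theorem~\ref{thm:main} and the statements in Section~\ref{sec:ext} are theirs, and so is the factorization \eqref{eq:factor} with which our main proof begins. The inequality $(1/N)''>0$ is equivalent to the conclusion of their Lemma~3, although we use neither that lemma nor its proof. What we add is the tangent argument, which replaces their analysis of the derivative of welfare, and a direct proof of convexity, which leads to the sharp condition \eqref{eq:ratio}. For quotas we keep their pointwise bound on consumer surplus and replace their two separate calculations by one identity. They also point out that optimality of the Pigovian tax needs no conditions under the material welfare criterion of \citet{du}.

Our tools are classical. The first two inequalities in \eqref{eq:chain} are a standard proof of the inequality of \citet{kantorovich}: one averages a quadratic inequality and then compares an arithmetic with a geometric mean \citep[see][]{rennie}. Convexity of the reciprocal of demand is a familiar condition for quasi-concave profits \citep{cn}, and it corresponds to regularity in mechanism design \citep{ewerhart}. For $\theta\ge0$, the weak form of the tangent inequality \eqref{eq:tangent} defines the $\mathcal L$-class of life distributions of \citet{klefsjo}. None of these results is assumed in the proofs.

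\section{Concluding remarks}\label{sec:end}

With exponential valuations, the optimality of the Pigovian tax for informed and aware moral consumers comes down to a convex function lying above its tangent. Moral heterogeneity can overturn the result only if some consumers' buying thresholds respond to the tax more than $3+2\sqrt2$ times as strongly as those of others. It would be useful to know how this factor changes with the distribution of valuations and with consumers' information.

\newpage
\appendix
\noindent{\Huge\textbf{Appendix}}\bigskip

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $y=1-\kappa$, with mean $\bar y$, and let $N(\theta)=\E[e^{-\theta y}]$. Condition on a value $z$ of $Z$, and write $D=\mu\theta$. The threshold \eqref{eq:A} is $A=C+\mu\theta y=\kappa C+(1-\kappa)P\ge0$. A consumer therefore buys with probability $e^{-A/\mu}$, and her mean valuation when she does is $A+\mu$. By \eqref{eq:W}, conditional welfare is
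\begin{equation}\label{eq:factor}
\E\Bigl[e^{-A/\mu}\bigl(A+\mu-C+(\bar y-y)\mu\theta\bigr)\Bigr]
=\mu e^{-C/\mu}\,(1+\bar y\theta)\,N(\theta).
\end{equation}
Since $N>0$ and $N(0)=1$, it suffices to show that
\begin{equation}\label{eq:tangent}
1+\bar y\theta<1/N(\theta)\qquad\text{for all }\theta\ne0 .
\end{equation}
The left side is the tangent to $1/N$ at zero, and $(1/N)''=(2N'^2-NN'')/N^3$. So we need only $NN''<2N'^2$.

Put $\ell=1-\kappa_{\max}$ and $h=1-\kappa_{\min}$. By \eqref{eq:ratio}, $(h/\ell-3)^2<8$, that is, $(h+\ell)^2<8h\ell$. Multiply $(y-\ell)(y-h)\le0$ by $e^{-\theta y}$ and take expectations. As $y$ is bounded, $N$ may be differentiated under the expectation, and we obtain $0<N''+h\ell N\le-(h+\ell)N'$. Hence
\begin{equation}\label{eq:chain}
4h\ell\,NN''\le(N''+h\ell N)^2\le(h+\ell)^2N'^2<8h\ell\,N'^2 ,
\end{equation}
as required.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
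We keep the notation of the previous proof. If $r=3+2\sqrt2$, the last step of \eqref{eq:chain} is an equality, so $1/N$ is still convex. If it met its tangent at some $\theta\ne0$, the two would agree on a segment. The analytic function $(1+\bar y\theta)N(\theta)$ would then equal one everywhere, yet it vanishes at $-1/\bar y$. Thus \eqref{eq:tangent} holds.

If $r>3+2\sqrt2$, then $(h+\ell)^2>8h\ell$. Let $y=\ell$ with probability $h/(h+\ell)$, and $y=h$ otherwise. Then $\bar y=2h\ell/(h+\ell)$ and $\E[y^2]=h\ell$, so
\[
(1/N)''(0)=2\bar y^2-\E[y^2]=h\ell\left(\frac{8h\ell}{(h+\ell)^2}-1\right)<0 .
\]
For small $\theta\ne0$, the price is positive and \eqref{eq:tangent} is strictly reversed. By \eqref{eq:factor}, conditional welfare then exceeds its Pigovian level, at every $z$.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:foc}]
By independence, $\E[(\kappa-\bar\kappa)D\,\one\{V>C\}]=0$. Adding this to $W(\tau^*)$ and subtracting \eqref{eq:W} gives
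\[
W(\tau^*)-W(\tau)=\E\left[\int_C^A\bigl(v-C+(\kappa-\bar\kappa)D\bigr)f(v)\,dv\right].
\]
Let $\delta=\max|D|$. By \eqref{eq:A}, the interval of integration has length at most $2\delta$, and on it the factor multiplying $f$ is at most $3\delta$ in absolute value. The density is bounded near the finitely many values of $C$. Hence $W(\tau^*)-W(\tau)=O(\delta^2)$ as $\delta\to0$.
\end{proof}

\bigskip

\begin{proof}[Proof of Proposition \ref{prop:quota}]
Since $Q(1)>0$, we have $Z>0$ with positive probability. Thus $Q$ is continuous and decreases strictly to zero, which determines $\gamma\ge1$. Put $B=V-\omega(Z)-\gamma Z$. The strategy $x^*$ gives $e=Q(g)$, hence $g=\gamma$ and utility $U^*=\E[B^+]+(\gamma-1)q$. For any strategy and any associated market-clearing price $g$, write $m=\E[ZY]$. Then
\[
U^*-U=\E[B^+-BY]+(\gamma-1)(q-e)+(\gamma-g)(e-m).
\]
The first two terms are nonnegative. For the third, the definition of $e$ gives $\kappa(e-m)=(1-\kappa)(Q(g)-e)$. If $g<\gamma$ then $Q(g)>q\ge e$, and if $g>\gamma$ then $Q(g)<q=e$. So the third term is positive unless $g=\gamma$. It follows that $U\le U^*$, with equality only if $g=\gamma$ and $Y=\one\{B>0\}$ almost surely.

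In this equilibrium, every consumer has utility
\[
U^*=\E\bigl[(V-C)\,\one\{V>C+(\gamma-1)Z\}\bigr]\le\E[(V-C)^+].
\]
Because $f>0$, equality holds if and only if $\gamma=1$.
\end{proof}

\end{document}
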